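\documentclass[amsmath,amssymb]{revtex4}
\begin{document}

\title{Particle Acceleration near Killing Horizons: a General Criterion, and the
Kerr-(anti-) de Sitter Black Holes in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ba\~nados, Silk and West (BSW) found that two particles falling into an extremal
Kerr black hole can collide with arbitrarily high center-of-mass (CM) energy.
In this paper we determine where this can happen on a general Killing horizon with
compact section, in a vacuum spacetime of any dimension $D\ge4$ and with any
cosmological constant. Neither axial symmetry nor separability is assumed.
The answer is given by the leading term of the squared norm of the horizon Killing
vector, on the side from which the particles arrive. Where this term is positive,
the CM energy is unbounded. Where it is negative, the CM energy is at most a
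constant times the sum of the Killing energies, however the particles are tuned.
We then treat the Kerr-(anti-) de Sitter black holes with arbitrary spins in all
dimensions. Particles launched in the exterior can collide there with unbounded CM
energy if and only if the black hole is extremal. For odd $D$ the whole horizon
accelerates. For even $D$ an explicit region containing the equator does, and for
$D=4$ this region is $a^2\cos^2\theta<(2\sqrt3-3)r_{\rm h}^2$ for every
cosmological constant. In particular, the spin bound reported earlier for
Kerr-anti-de Sitter black holes is not needed.
\end{abstract}

\maketitle

\section{Introduction}

In 2009, Ba\~nados, Silk and West showed that the center-of-mass (CM) energy of two
particles colliding near an extremal Kerr horizon has no upper bound if one of them
has a critical angular momentum \cite{BSW}. The process has astrophysical
limitations \cite{Berti,Jacobson}, but it has been found in many other backgrounds.
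Li, Yang, Li, Wei and Liu studied equatorial collisions in the four-dimensional
Kerr-anti-de Sitter (Kerr-AdS) and Kerr-de Sitter (Kerr-dS) spacetimes \cite{Li};
see also \cite{Zhang}. They reported that an extremal Kerr-AdS black hole needs
$a^2<(5-2\sqrt5)l^2$, and that a Kerr-dS black hole need not be extremal.
Off the equator, Harada and Kimura found that direct collisions with unbounded
energy on the extremal Kerr horizon are confined to latitudes below $42.94^\circ$
\cite{HK}. This is also the latitude at which the velocity-of-light surface meets
the horizon \cite{BH,Aman}. In higher dimensions, the process is known for extremal
Myers-Perry black holes with equal spins \cite{TKH}, and with general spins in five
dimensions \cite{AnGao}. Its absence for non-extremal Kerr and five-dimensional
Myers-Perry black holes was discussed in \cite{GaoZhong,AnGao}.

These works use the separated geodesic equations. Zaslavskii analyzed general
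axisymmetric black holes without them \cite{Zas1,Zas2,Zas3}. In particular,
Ref.~\cite{Zas2} gives the condition for a critical momentum to be allowed at a
given point near the horizon, and shows that nearly critical momenta are allowed at
every point. This is a pointwise analysis. It does not prove which of these momenta
can be delivered by a geodesic that starts at a finite distance, as opposed to being
prepared by an earlier scattering near the horizon \cite{GP}. Without a Carter
constant the angular and radial motions are coupled, and no effective potential
decides this question.

In this paper we answer it for all smooth Killing horizons with compact sections in
vacuum, with a cosmological constant $\Lambda$ and in any dimension $D\ge4$. Near the
horizon its Killing vector $\xi$ has the squared norm $-2\kappa s+Fs^2$, where $s$
is an affine distance. We prove that the CM energy is unbounded where the leading
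term is positive, and uniformly bounded where it is negative. Only the points of an
extremal horizon with $F=0$ are left open. The Carter constant is replaced by two
approximate integrals. They come from the symmetry of the near-horizon geometry,
which was applied to collisions in the Kerr throat in \cite{Gal}, and which holds in
general by the rigidity theorem of Dunajski and Lucietti \cite{DL,CDKL}. We then
evaluate the criterion for all Kerr-(anti-) de Sitter black holes. This contains the
belt of \cite{HK} as a special case, removes the spin bound of \cite{Li}, and
explains the non-extremal process found there. Throughout, the particles are massive
neutral test particles, and $c=G=1$ in the metric.

Section~\ref{SecHor} collects the facts we need about horizons.
In Sec.~\ref{SecCM} we reduce the CM energy to one component of the momentum.
In Sec.~\ref{SecRad} we control this component along geodesics and obtain the
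criterion. Section~\ref{SecKerr} treats the Kerr-(anti-) de Sitter black holes,
and Sec.~\ref{SecCon} concludes.

\section{Killing horizons with a cosmological constant}
\label{SecHor}

Let $R_{\mu\nu}=\lambda g_{\mu\nu}$ with $\lambda=2\Lambda/(D-2)$. Consider a smooth
Killing horizon of $\xi$ with a compact, connected, orientable section $S$. In
Gaussian null coordinates \cite{KL}, $\xi=\partial_v$ and
\begin{equation}
g=(-2\kappa s+Fs^2)\,dv^2+2\,dv\,ds+2s\,h_a\,dx^a dv+\gamma_{ab}\,dx^adx^b .
\label{gnc}
\end{equation}
Here $x^a$ are coordinates on $S$, $\kappa$ is a constant, and $F$, $h_a$,
$\gamma_{ab}$ are smooth in $(s,x)$. The null vector $-\partial_s$ is future
directed, so particles approach the horizon $s=0$ from the side $s>0$. With this
convention $\kappa>0$ if $\xi$ is timelike to first order on that side, and
$\kappa<0$ if it is spacelike to first order. The horizon is extremal if $\kappa=0$.

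For an extremal horizon, the Einstein equations at $s=0$ read \cite{KL}
\begin{equation}
{\cal R}_{ab}=\tfrac12h_ah_b-\nabla_{(a}h_{b)}+\lambda\gamma_{ab},\qquad
F=\tfrac12|h|^2-\tfrac12\nabla^ah_a+\lambda ,
\end{equation}
where ${\cal R}_{ab}$ is the Ricci tensor of $\gamma$. Integrating the second
equation and the trace of the first gives
\begin{equation}
\int_SF=\frac12\int_S|h|^2+\lambda\,{\rm Area}(S)
=\int_S{\cal R}-(D-3)\lambda\,{\rm Area}(S).
\label{sum}
\end{equation}

We also use the following theorem. It was proved in \cite{DL}, and completed for
$\lambda>0$ in the appendix of \cite{CDKL}. \emph{On an extremal horizon there is a
smooth function $\Gamma>0$ on $S$ such that, at $s=0$,}
\begin{equation}
K_a\equiv\Gamma h_a+\partial_a\Gamma\ \ \mbox{\emph{is a Killing vector of }}\gamma,
\qquad K^a\partial_a\Gamma=0,\qquad
A\equiv\frac{|K|^2}{\Gamma}-\Gamma F\ \ \mbox{\emph{is constant}}.
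\label{rigid}
\end{equation}
The case $K=0$ is allowed, and our $A$ has the opposite sign to that of \cite{DL}.
We do not assume that $K$ extends to a symmetry of the spacetime. For a non-extremal
horizon we put $\Gamma=1$ and use (\ref{rigid}) only as the definition of $K$ and of
a function $A$. In both cases our radial coordinate will be $z=s/\Gamma$.

\section{The CM energy of a collision near the horizon}
\label{SecCM}

Write the momentum of a particle of mass $m>0$ as
\begin{equation}
p=-X\,dv+b\,dz+q_a\,dx^a ,\qquad \|p\|\equiv|X|+b+|q| ,\qquad w\equiv zb .
\end{equation}
The Killing energy $X=-p\cdot\xi$ is conserved. For a Kerr black hole it is
$E-\Omega_{\rm H}L$, so we call a particle critical if $X=0$. A timelike $p$ is
future directed exactly when $b>0$.

The geodesics are the orbits of
${\cal H}=\frac12\Gamma(g^{\mu\nu}p_\mu p_\nu+m^2)$ on the level ${\cal H}=0$. We
call their parameter $\sigma$ and denote $d/d\sigma$ by a prime. Inverting
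(\ref{gnc}) gives
\begin{equation}
2{\cal H}=-2Xb+2\kappa zb^2-\Gamma Fw^2+\Gamma\,|q-wK/\Gamma|^2+\Gamma m^2 ,
\label{H1}
\end{equation}
where $F$, $\gamma$ and $K=\Gamma h+d\Gamma$ still depend on $z$. Separating their
values at $z=0$, we have
\begin{equation}
2{\cal H}=-2Xb+2\kappa zb^2+\Pi+zQ,\qquad \Pi\equiv Aw^2-2Jw+n^2,
\label{H2}
\end{equation}
where
\begin{equation}
J=K^aq_a,\qquad n^2=\Gamma\,(m^2+|q|^2),\qquad n>0 .
\end{equation}
The quantities $A$, $J$ and $n$ are built from the data at $z=0$. The remainder $Q$
is a quadratic form in $(w,q)$ whose coefficients are smooth in $(z,x)$.

Fix a small $z_0>0$. We call a particle \emph{incoming} if it moves on a geodesic
from an entry point on $z=z_0$ to the collision point, staying in $0<z\le z_0$. It
may turn around any number of times and may take arbitrarily long. Every particle
that falls freely from farther away is incoming, with its last passage through $z_0$
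as the entry point. Below, the constants in $O(\cdot)$ do not depend on $z_0$. The
letter $c$ denotes positive constants which may depend on $z_0$ but not on the
collision.

We call a point $x_0\in S$ \emph{accelerating} if the following holds for every
sufficiently small $z_0$. There are collisions at $(z,x_0)$ with $z\to0$, between
incoming particles of fixed masses and with $\|p\|$ bounded at entry, for which
$E_{\rm CM}\to\infty$.

We call $x_0$ \emph{quiet} if it has a neighborhood ${\cal O}\subset S$ such that,
for every sufficiently small $z_0$,
\begin{equation}
E_{\rm CM}\le c\,(X_1+X_2)
\label{quiet}
\end{equation}
for all collisions of incoming particles at $x\in{\cal O}$, $0<z\le z_0$. Since $X$
is conserved, a quiet point is not accelerating.

The CM energy is given by
\begin{equation}
E_{\rm CM}^2=-(p_1+p_2)^2=m_1^2+m_2^2-2\,p_1\cdot p_2 .
\end{equation}
The inverse metric is bounded in our coordinates, so
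$E_{\rm CM}\le c(\|p_1\|+\|p_2\|)$. To prove that $x_0$ is quiet, it is therefore
enough to show that every incoming particle obeys
\begin{equation}
\|p\|\le cX\qquad\mbox{whenever } x\in{\cal O}.
\label{goal}
\end{equation}

For a lower bound we use a standard partner. At $(0,x_0)$ the values $X=m$, $q=0$,
$b=\Gamma m/2$ solve ${\cal H}=0$, with $z'=\partial{\cal H}/\partial b=-m\neq0$.
For small $z$ we can thus solve for $b$ at $(z,x_0)$, keeping $X=m$ and $q=0$. By
continuous dependence on the initial data, these particles are incoming for small
$z_0$ and have bounded momenta at entry. At the collision their momenta $p_2$ lie in
a compact set of future timelike vectors. Hence $p_2+c\,\partial_z$ is still future
timelike for some $c>0$. Its product with any other particle momentum $p_1$ is
negative, which gives
\begin{equation}
E_{\rm CM}^2>-2\,p_1\cdot p_2>2c\,b_1 .
\label{lower}
\end{equation}
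To prove that $x_0$ is accelerating, it is therefore enough to find incoming
particles with bounded momenta at entry and with $b\to\infty$ at $(z,x_0)$.

\section{The radial motion of the incoming particles}
\label{SecRad}

\subsection{The non-extremal case}

First let $\kappa>0$. The argument is a particle version of the red-shift effect
\cite{DR}. Put $\tilde q=q-wh$. For small $z_0$, Eq.~(\ref{H1}) gives
\begin{equation}
2Xb=(2\kappa z-Fz^2)\,b^2+|\tilde q|^2+m^2\ \ge\ \kappa zb^2+|\tilde q|^2+m^2 .
\end{equation}
So $X>0$ and $|\tilde q|^2\le2Xb$ along the orbit, and $b\le2X/(\kappa z_0)$ at
entry. Hamilton's equation for $b$ is
\begin{equation}
b'=-\big(\kappa+O(z)\big)b^2+O(b|\tilde q|)+O(|\tilde q|^2)
\le-\tfrac12\kappa b^2+c\,(X^{1/2}b^{3/2}+Xb).
\end{equation}
The right-hand side is negative once $b/X$ exceeds a fixed constant. Hence $b\le cX$
on the whole orbit, and then $|q|\le cX$. This is (\ref{goal}) with ${\cal O}=S$.

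Now let $\kappa<0$. Start from $(z,x_0)$ with $X=0$, $q=0$, and follow the geodesic
backwards. As long as $|q|\le m$ and $z\le z_0$, the positive root of ${\cal H}=0$
is $b=n(2|\kappa|z)^{-1/2}[1+O(\sqrt z)]$. Therefore
\begin{equation}
z'=-n\sqrt{2|\kappa|z}\,\big[1+O(\sqrt z)\big],
\end{equation}
and this part of the orbit lasts a parameter time $O(\sqrt{z_0}/m)$. The term
$2\kappa zb^2$ in (\ref{H2}) does not depend on $(x,q)$, and $w=O(m)$. So
$(|q|^2)'=O(m^3)$, with the norm taken at $z=0$. It follows that
$|q|^2=O(m^2\sqrt{z_0})$, which stays below $m^2$ for small $z_0$. The orbit thus
reaches $z_0$ with bounded momentum. By (\ref{lower}), $E_{\rm CM}^2\ge c/\sqrt z$,
and every point is accelerating.

\subsection{The equations of motion in the extremal case}

Let $\kappa=0$. From (\ref{H2}), with $\partial_z$ taken at fixed $w$,
\begin{eqnarray}
z'&=&-X+z\,(Aw-J+\tfrac12z\,\partial_wQ),\label{zeq}\\
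b'&=&b\,(J-Aw)-\tfrac12\partial_z(zQ)-\tfrac12w\,\partial_wQ .\label{beq}
\end{eqnarray}
Let ${\cal E}$ stand for any term of size $O(z)(w^2+n^2)$. Using $w'=z'b+zb'$ and
${\cal H}=0$, we obtain
\begin{equation}
w'=-Xb+{\cal E},\qquad Xb=\tfrac12\Pi+{\cal E},\qquad
bz'=\tfrac12(Aw^2-n^2)+{\cal E}.
\label{weq}
\end{equation}
By (\ref{rigid}), the Poisson bracket $\{J,n^2\}$ vanishes and $A$ is constant.
Hence $J$ and $n^2$ both commute with $\Pi$, and
\begin{equation}
J'=\tfrac12z\{J,Q\}={\cal E},\qquad n'=\frac{z}{4n}\{n^2,Q\}={\cal E}.
\label{Jn}
\end{equation}
So $J$ and $n$ are approximate integrals, and $w$ obeys an approximate Riccati
equation $w'\simeq-\Pi/2$. The errors could still accumulate on a long orbit. Each
of the next two arguments has to exclude this.

\subsection{The extremal case with $F<0$}

Suppose $F(0,x_0)<0$, so that $A>0$ by (\ref{rigid}). The ratio $\nu=J/n$ satisfies
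$\nu^2\le|K|^2/\Gamma=A+\Gamma F$. It is therefore bounded on $S$, and there are
$\delta\in(0,\frac12)$ and a neighborhood ${\cal O}$ of $x_0$ with
\begin{equation}
\nu^2\le A(1-2\delta)\qquad\mbox{for } x\in{\cal O}.
\label{nu}
\end{equation}
We prove (\ref{goal}) in three steps.

\emph{Step 1: $w/n$ is bounded on every incoming orbit.} Choose $B\ge1$ so large
that $w\ge Bn$ implies both $\Pi\ge Aw^2/2$ and $Aw^2-n^2\ge Aw^2/2$. In the region
$w\ge Bn$ we have ${\cal E}=O(z_0)w^2$. For small $z_0$, Eqs.~(\ref{weq}) and
(\ref{Jn}) then give
\begin{equation}
z'>0,\qquad (w-Bn)'<0\qquad\mbox{whenever } w\ge Bn .
\end{equation}
An incoming particle has $z'\le0$ at entry, so it enters with $w<Bn$. The second
inequality prevents it from ever reaching $w=Bn$. Thus, on the whole orbit,
\begin{equation}
0<w<Bn,\qquad {\cal E}=O(z_0)\,n^2,\qquad |b'|\le c\,n\,(b+n),
\label{cone}
\end{equation}
where the last bound comes from (\ref{beq}).

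\emph{Step 2: a particle found over ${\cal O}$ has entered only recently.} Let the
particle be at $x\in{\cal O}$ when $\sigma=0$. Put $n_*=n(0)$ and $T=32B/\delta$.
Consider the part of the orbit, after entry, with $-T/n_*\le\sigma\le0$. By
(\ref{Jn}) and (\ref{cone}), $(1/n)'=O(z_0)$ and $\nu'=O(z_0)\,n$. If $z_0$ is small
enough, independently of $n_*$, we get from (\ref{nu})
\begin{equation}
n_*/2\le n\le2n_*,\qquad \nu^2\le A(1-\delta)
\end{equation}
on this part, even where it lies outside ${\cal O}$. There
\begin{equation}
\Pi=A\,(w-J/A)^2+n^2(1-\nu^2/A)\ge\delta n^2 .
\end{equation}
For small $z_0$, Eq.~(\ref{weq}) now gives
\begin{equation}
Xb\ge\tfrac14\delta n^2,\qquad
w'\le-\tfrac14\delta n^2\le-\tfrac1{16}\delta n_*^2 .
\label{drift}
\end{equation}
If the orbit extended back to $\sigma=-T/n_*$, we would have
$w>\delta Tn_*/16=2Bn_*\ge Bn$ there. This contradicts (\ref{cone}). So the entry
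took place in $-T/n_*<\sigma\le0$.

\emph{Step 3: the momentum is bounded by $X$.} At entry $b=w/z_0<Bn/z_0$. Together
with (\ref{drift}), this gives
\begin{equation}
X>\frac{\delta z_0}{8B}\,n_*,\qquad b_{\rm entry}<\frac{2B}{z_0}\,n_* .
\end{equation}
By (\ref{cone}), $|b'|\le c\,n_*(b+n_*)$ during a time shorter than $T/n_*$.
Gronwall's inequality gives $b(0)\le cn_*$. Also $|q(0)|\le cn_*$ and $n_*\le cX$.
This proves (\ref{goal}), so $x_0$ is quiet.

\subsection{The extremal case with $F>0$}

Suppose $F(0,x_0)>0$. The constant $A$ may now have either sign. We choose $q$ at
$x_0$ so that $J\ge0$ and $J^2-An^2>0$. If $A<0$, we take $q=0$. If $A\ge0$, then
$K(x_0)\neq0$, and we take $q=\alpha K$ with $\alpha$ large, since
\begin{equation}
J^2-An^2=\alpha^2\,\Gamma^2|K|^2F-A\Gamma m^2 .
\end{equation}
Call the resulting values $J_0$ and $n_0$, and put $u=\sqrt{J_0^2-An_0^2}$. Then
$w_0=n_0^2/(J_0+u)$ is a positive simple root of $\Pi$, and $Aw_0-J_0=-u$. So for
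small $z_1$ the equation ${\cal H}=0$ at $(z_1,x_0)$, with $X=0$ and this $q$, has a
solution $w=w_0+O(z_1)$.

Follow this critical geodesic backwards. Fix a small ball around $(w_0,J_0,n_0)$ on
which $Aw-J\le-3u/4$. As long as $(w,J,n)$ is in the ball and $z\le z_0$,
Eq.~(\ref{zeq}) gives
\begin{equation}
z'\le-\tfrac12uz,\qquad\mbox{and hence}\qquad \int z\,d\sigma\le\frac{2z_0}{u}.
\end{equation}
Since $X=0$, Eqs.~(\ref{weq}) and (\ref{Jn}) show that $w'$, $J'$ and $n'$ are all
$O(z)$. Their total change is therefore $O(z_0)$, uniformly in $z_1$. For small
$z_0$ the orbit cannot leave the ball, and it reaches $z=z_0$ with a momentum that
is bounded independently of $z_1$. At the collision $b=w_0/z_1+O(1)$. By
(\ref{lower}), $E_{\rm CM}^2\ge c/z_1$, so $x_0$ is accelerating.

\subsection{The criterion}

We collect the four cases.

\medskip\noindent{\bf Theorem 1.} \emph{Consider a Killing horizon as in
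Sec.~\ref{SecHor}.
\begin{enumerate}
\item If $\kappa>0$, every point is quiet.
\item If $\kappa<0$, every point is accelerating.
\item If $\kappa=0$, the points with $F>0$ are accelerating and the points with
$F<0$ are quiet.
\end{enumerate}}

The Einstein equations entered the proof only through the constancy of $\kappa$ and
the properties (\ref{rigid}). The theorem therefore also holds for neutral particles
near any horizon with matter that has these properties.

In vacuum we can combine it with Eq.~(\ref{sum}). An extremal horizon has a nonempty
open set of accelerating points in each of the following cases:
$\Lambda>0$; $\Lambda=0$ and $h\not\equiv0$; $\Lambda<0$ and
$\int_S{\cal R}\ge0$. By the Gauss-Bonnet theorem, the last case includes every
extremal spherical horizon in four dimensions. This already shows that there can be
no spin bound for Kerr-AdS black holes.

\section{The Kerr-(anti-) de Sitter black holes}
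\label{SecKerr}

Let $D=2N+1+\epsilon$ with $\epsilon=0$ or $1$, and $\lambda=-(D-1)/l^2$. We allow
$l^{-2}$ to be positive, zero or negative. The metric is \cite{GLPP,GPP}
\begin{equation}
g=G+\frac{U\,dr^2}{V-2M}+\sum_{i}\frac{r^2+a_i^2}{\Xi_i}\,d\mu_i^2
-\frac{l^{-2}}{W(1+r^2/l^2)}\Big(\sum_{i}\frac{r^2+a_i^2}{\Xi_i}\,\mu_i\,d\mu_i\Big)^2 .
\end{equation}
Here $i=1,\dots,N+\epsilon$, $\sum_i\mu_i^2=1$, and $a_{N+1}=0$. The part along the
Killing directions is
\begin{equation}
G=\bar G+\frac{2M}{U}\,k\otimes k,\qquad
\bar G=-W\Big(1+\frac{r^2}{l^2}\Big)dt^2
+\sum_{i=1}^N\frac{r^2+a_i^2}{\Xi_i}\,\mu_i^2\,d\phi_i^2,\qquad
k=W\,dt-\sum_{i=1}^N\frac{a_i\mu_i^2}{\Xi_i}\,d\phi_i ,
\end{equation}
with $\Xi_i=1-a_i^2/l^2$, $W=\sum_i\mu_i^2/\Xi_i$, and
\begin{equation}
U=r^\epsilon\sum_i\frac{\mu_i^2}{r^2+a_i^2}\prod_{j=1}^N(r^2+a_j^2),\qquad
V=r^{\epsilon-2}\Big(1+\frac{r^2}{l^2}\Big)\prod_{j=1}^N(r^2+a_j^2).
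\end{equation}
We assume $M>0$ and $\Xi_i>0$. The horizons are the positive roots $r_{\rm h}$ of
$V=2M$, and a horizon is extremal when the root is multiple. By the \emph{exterior}
we mean the interval of $r$ just outside the event horizon on which $V>2M$. For
$\Lambda>0$ it ends at the cosmological horizon $r_{\rm c}$.

A direct computation gives
\begin{equation}
\bar G^{-1}(k,k)=-\frac UV,\qquad \det G=\Big(1-\frac{2M}V\Big)\det\bar G .
\label{det}
\end{equation}
For a constant $r_0$, consider the Killing vector
\begin{equation}
\xi_{r_0}=\partial_t+\sum_{i=1}^N\frac{a_i\,(1+r_0^2/l^2)}{r_0^2+a_i^2}\,\partial_{\phi_i}.
\end{equation}
On the surface $r=r_0$ it equals $-(1+r_0^2/l^2)\,\bar G^{-1}k$. By (\ref{det}), it
is timelike on the whole of this surface if $V(r_0)>2M$. The horizon generator is
$\xi=\xi_{r_{\rm h}}$. It satisfies $k(\xi)>0$, and $G(\xi,\cdot)=0$ at
$r=r_{\rm h}$. Equation (\ref{det}) then shows that, to first order in
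$r-r_{\rm h}$, $g(\xi,\xi)$ is a negative multiple of $V-2M$.

\subsection{The non-extremal black holes}

A non-extremal horizon approached from the exterior has $\kappa>0$, whether it is
the event horizon or the cosmological one. Take particles launched from a fixed
exterior radius with bounded momenta. Their Killing momenta are bounded and
conserved. On any compact range of exterior radii, the timelike vectors $\xi_{r_0}$
then bound the whole momentum. Near the horizons Theorem 1 applies. Hence the CM
energy is bounded on every bounded range of exterior radii, up to the horizons.

The non-extremal Kerr-dS process of Ref.~\cite{Li} uses particles that approach
$r_{\rm c}$ from $r>r_{\rm c}$, where $V<2M$. This is the case $\kappa<0$, as are the
collisions at an inner horizon \cite{Lake,Zas4}. Theorem 1 confirms that process and
extends it to all latitudes and dimensions. However, its particles come from the
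contracting region that lies to the past of the exterior. A particle that leaves the
exterior through $r_{\rm c}$ has increasing $r$ from then on, because $dr$ is
timelike there. So particles launched in the exterior cannot realize it.

\subsection{The accelerating region of the extremal black holes}

Let $r_{\rm h}$ be extremal. Fix $\mu_i$, and put $y=r^2$ and $\eta=y-y_{\rm h}$. In
\begin{equation}
g(\xi,\xi)=\bar G(\xi,\xi)+\frac{2M\,k(\xi)^2}{U},
\end{equation}
the first term is linear in $y$, and $k(\xi)$ does not depend on $y$. The sum has a
double zero at $y_{\rm h}$. Taylor's formula therefore gives
\begin{equation}
g(\xi,\xi)=\eta^2\psi(y),\qquad
\psi(y)=2M\,k(\xi)^2\int_0^1(1-\vartheta)\,
\partial_y^2U^{-1}\big|_{y_{\rm h}+\vartheta\eta}\,d\vartheta .
\label{psi}
\end{equation}
So $F$ has the sign of $\partial_y^2U^{-1}$ at the horizon.

The function $y^{\epsilon/2}U=\sum_i\mu_i^2\prod_{j\neq i}(y+a_j^2)$, with
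$i,j\le N+\epsilon$, is a monic polynomial in $y$. Its roots are real and
nonpositive, because $\sum_i\mu_i^2/(y+a_i^2)$ is non-real for non-real $y$ and
positive for $y>0$. Thus
\begin{equation}
U=y^{-\epsilon/2}\prod_{j=1}^{N+\epsilon-1}(y+y_j),\qquad y_j\ge0 .
\end{equation}
The $\sqrt{y_j}$ are the ellipsoidal coordinates of \cite{CLP}. With
$\tau_j=y/(y+y_j)\in(0,1]$, two logarithmic derivatives give
\begin{equation}
\Phi\equiv y^2\,U\,\partial_y^2U^{-1}
=\Big(\sum_j\tau_j-\frac\epsilon2\Big)^2+\sum_j\tau_j^2-\frac\epsilon2 .
\label{Phi}
\end{equation}
The cosmological constant does not appear explicitly in this formula.

For odd $D$, $\Phi$ is positive everywhere. For even $D$, on the equator
$\mu_{N+1}=0$ one of the $y_j$ vanishes. Then one $\tau_j$ equals $1$, and
$\Phi\ge3/4$. At the poles $\mu_{N+1}=\pm1$ we have
$g(\xi,\xi)=-(1+r^2/l^2)(1-2M/V)$. So $F<0$ near the poles if $d^2V/dr^2>0$ at
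$r_{\rm h}$, that is, if just the inner and event horizons coincide.

We will need one more property of (\ref{Phi}). If $\Phi>0$, then
$\sum_j\tau_j>\epsilon/2$. This is clear for $\epsilon=0$, and for $\epsilon=1$ the
opposite inequality would give $\Phi\le-1/4$. Since the $\tau_j$ are nondecreasing
in $y$, $\Phi$ then stays positive at all larger $y$. Hence
\begin{equation}
\Phi(y_{\rm h})>0\quad\Longrightarrow\quad
\psi(y)>0\ \mbox{ for all } y\ge y_{\rm h}.
\label{ray}
\end{equation}

\subsection{Particles launched far from the horizon}

Theorem 1 concerns particles that enter at a small fixed distance. We now show that
no potential barrier farther out obstructs the process. Let the event horizon be
extremal, and let $r_0$ be any radius in the exterior. Fix a direction $\mu^0$ with
$\Phi(y_{\rm h})>0$ and $\mu^0_1\cdots\mu^0_N\neq0$. In this subsection all metric
functions are evaluated at $(r,\mu^0)$.

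Split the span of $\partial_t,\partial_{\phi_i}$ as ${\mathbb R}\xi\oplus\ker k$.
This splitting does not depend on $r$. On $\ker k$ the forms $G$ and $\bar G$ agree.
Their restriction $H$ is positive definite, because $\bar G$ is Lorentzian and $k$
is timelike for it by (\ref{det}). The mixed block is $\bar G(\xi,\cdot)$, which is
linear in $y$ and vanishes at $y_{\rm h}$. Hence
\begin{equation}
G=\begin{pmatrix}\eta^2\psi&\eta\,\omega\\ \eta\,\omega^{T}&H\end{pmatrix},
\qquad \chi\equiv H^{-1}(\omega,\omega),
\end{equation}
with a covector $\omega$ that is independent of $r$. In the exterior $\det G<0$, so
$\chi>\psi$, and $\psi>0$ by (\ref{ray}). For Killing momenta $\hat p=(-X,\ell)$ we
find
\begin{equation}
-G^{-1}(\hat p,\hat p)
=\frac{\big[X+\eta H^{-1}(\omega,\ell)\big]^2}{\eta^2(\chi-\psi)}-H^{-1}(\ell,\ell).
\label{Ginv}
\end{equation}

The Hamilton-Jacobi equation separates in $r$ and the ellipsoidal coordinates
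\cite{FKK}. Consider a geodesic that passes through $(r_1,\mu^0)$ with
$d\mu_i/d\sigma=0$. The derivatives of the ellipsoidal parts of its action vanish at
$\mu^0$. Evaluating the Hamilton-Jacobi equation at $(r,\mu^0)$, we get
\begin{equation}
g^{rr}(r,\mu^0)\,p_r(r)^2=-m^2-G^{-1}(\hat p,\hat p)\big|_{(r,\mu^0)} .
\label{HJ}
\end{equation}
This gives $p_r^2$ along the whole orbit, although the orbit itself need not stay at
$\mu^0$. The ellipsoidal coordinates degenerate for special $a_i$ and $\mu^0$. There
(\ref{HJ}) follows from the generic case, since geodesics depend continuously on the
parameters and the initial data.

Now let two such particles meet at $(r_1,\mu^0)$, both moving inwards, with
$\hat p_1=(0,\alpha\omega)$ and $\hat p_2=(-X,0)$, where $\alpha,X>0$. From
(\ref{Ginv}) and (\ref{HJ}),
\begin{equation}
g^{rr}p_{1r}^2=\frac{\alpha^2\chi\psi}{\chi-\psi}-m_1^2\ge\alpha^2\psi-m_1^2,\qquad
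g^{rr}p_{2r}^2=\frac{X^2}{\eta^2(\chi-\psi)}-m_2^2\ge\frac{X^2}{\eta^2\chi}-m_2^2 .
\end{equation}
On $[r_{\rm h},r_0]$ the function $\psi$ has a positive minimum and $\eta^2\chi$ is
bounded. So we can fix $\alpha$ and $X$, independently of $r_1$, such that neither
particle has a turning point in $(r_{\rm h},r_0]$. Both particles then come from
$r_0$, with energies with respect to $\xi_{r_0}$ that do not depend on $r_1$. At the
collision,
\begin{equation}
-p_1\cdot p_2=\frac{\alpha X\chi}{\eta(\chi-\psi)}-g^{rr}p_{1r}p_{2r}
\ge\frac{\alpha X\,(\chi-\sqrt{\chi\psi})}{\eta(\chi-\psi)}
=\frac{\alpha X}{\eta}\,\frac{\sqrt\chi}{\sqrt\chi+\sqrt\psi}
>\frac{\alpha X}{2\eta}.
\end{equation}
Particle 2 is future directed, because $G^{-1}\hat p_2$ is a positive multiple of
$\xi_{r_1}$. Since $p_1\cdot p_2<0$, so is particle 1. We conclude that
\begin{equation}
E_{\rm CM}^2>\frac{\alpha X}{r_1^2-r_{\rm h}^2}\to\infty
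\qquad\mbox{as } r_1\to r_{\rm h}.
\end{equation}

The last three subsections can be summarized as follows.

\medskip\noindent{\bf Theorem 2.} \emph{Consider a Kerr-(anti-) de Sitter or
Myers-Perry black hole in $D\ge4$ with arbitrary spins and a nonempty exterior.
Particles launched from a fixed exterior radius with bounded momenta can collide in
a bounded part of the exterior with arbitrarily high CM energy if and only if the
event horizon is extremal. In that case the points with $\Phi(r_{\rm h}^2)>0$ are
accelerating, and those with $\Phi(r_{\rm h}^2)<0$ are quiet. The first set is the
whole horizon for odd $D$, and it contains the equator for even $D$. At each of its
points off the rotation axes, the particles can be launched from any exterior
radius.}

\subsection{The four-dimensional Kerr-AdS and Kerr-dS cases}

For $D=4$ we have $\mu_2=\cos\theta$ and $U=\rho^2/r$, with
$\rho^2=r^2+a^2\cos^2\theta$. Put $f=a^2\cos^2\theta/r_{\rm h}^2$. Then (\ref{Phi})
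becomes $\Phi=(3-6f-f^2)/[4(1+f)^2]$, and $\Phi>0$ on the belt
\begin{equation}
a^2\cos^2\theta<(2\sqrt3-3)\,r_{\rm h}^2 .
\label{belt}
\end{equation}

Here we can also settle the edge of the belt and find the least energy needed at
each latitude. Let $\zeta=r_{\rm h}^2/l^2$ and $\beta=(1+\zeta)^2/(1-\zeta)$.
Extremality gives $M=\beta r_{\rm h}$ and
\begin{equation}
\frac{a^2}{r_{\rm h}^2}=\beta+\zeta=\frac{1+3\zeta}{1-\zeta},\qquad
\Delta_r\equiv r(V-2M)=(r^2-r_{\rm h}^2)^2Z(r),\qquad
Z=\frac1{l^2}+\frac{\beta}{(r+r_{\rm h})^2}.
\end{equation}
We take $Z_{\rm h}\equiv Z(r_{\rm h})=(\beta+4\zeta)/(4r_{\rm h}^2)>0$, so that there
is an exterior. Let $E$ and $L$ be the energy and angular momentum per unit mass in
the coordinates of Ref.~\cite{Li}, and let $C$ be the Carter constant. With
$P=(r^2+a^2)E-a\Xi L$ and $\Delta_\theta=1-\zeta f$, the geodesic equations in proper
time are \cite{Carter}
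\begin{equation}
\rho^4\dot r^2=R\equiv P^2-\Delta_r(r^2+C),\qquad
\rho^4\dot\theta^2=\Delta_\theta(C-a^2\cos^2\theta)
-\Big(aE\sin\theta-\frac{\Xi L}{\sin\theta}\Big)^2 .
\end{equation}
A critical particle has $P(r_{\rm h})=0$. If it visits the angle $\theta$, then
\begin{equation}
R=(r^2-r_{\rm h}^2)^2\big[E^2-(r^2+C)Z(r)\big],\qquad
C\ge a^2\cos^2\theta+\frac{E^2r_{\rm h}^4(1+f)^2}{a^2\Delta_\theta\sin^2\theta}.
\label{crit}
\end{equation}
Take the smallest $C$, and use the identity
\begin{equation}
4(\beta+\zeta)\Delta_\theta\sin^2\theta-(\beta+4\zeta)(1+f)^2=\beta\,(3-6f-f^2).
\end{equation}
The condition $E^2\ge(r_{\rm h}^2+C)Z_{\rm h}$ then becomes
\begin{equation}
\beta\,(3-6f-f^2)\,E^2\ \ge\
(\beta+\zeta)(\beta+4\zeta)(1+f)\,\Delta_\theta\sin^2\theta .
\label{thr}
\end{equation}
The strict inequality makes $R$ positive just outside the horizon, so it is
sufficient for the process.

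The inequality (\ref{thr}) is also necessary. Consider collisions of incoming
particles that approach $(r_{\rm h},\theta)$, with $0<\theta<\pi$, with bounded
$E,L,C$, and with $E_{\rm CM}\to\infty$. Suppose that $P(r_{\rm h})$ stayed away from
zero for both particles. Then $R>0$ near the horizon, and both would be moving
inwards there. Their radial momenta per unit mass in ingoing coordinates,
$(r^2+C)/(P+\sqrt R)$, would be bounded, and so would $E_{\rm CM}$. Hence, along a
subsequence, the constants of one particle converge to critical values. The limit
obeys (\ref{crit}) and has $R\ge0$ on an interval outside $r_{\rm h}$, so it obeys
(\ref{thr}). In particular, the edge of the belt (\ref{belt}) is not accelerating.

\emph{Kerr-AdS.} The range $0<a<l$ corresponds to $0<\zeta<1/3$. The belt extends to
the latitude
\begin{equation}
\arcsin\sqrt{\frac{(2\sqrt3-3)(1-\zeta)}{1+3\zeta}} .
\label{lat}
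\end{equation}
This decreases from the value $42.94^\circ$ of \cite{HK} at $\zeta=0$ to
$23.16^\circ$ as $a\to l$, so the belt never closes. On the equator the strict form
of (\ref{thr}) reads
\begin{equation}
E^2>\frac{(1+3\zeta)(1+6\zeta-3\zeta^2)}{3(1-\zeta)(1+\zeta)^2}.
\end{equation}
The right-hand side is $1/3$ at $\zeta=0$ and tends to $3/2$ as $a\to l$. A lower
bound on the energy is thus needed, as found in \cite{Li}, but the bound
$a^2<(5-2\sqrt5)\,l^2$ stated there is not. For example, the black hole with
$r_{\rm h}=l/2$, $M=25l/24$ and $a^2=7l^2/12$ violates that bound. Its horizon is
approached by every equatorial critical particle with $E^2>259/225$ that is sent
inwards from nearby.

\emph{Kerr-dS.} The inner and event horizons coincide for $1-2/\sqrt3<\zeta<0$. The
belt is now wider than for Kerr. The latitude (\ref{lat}) tends to $90^\circ$ as
$\zeta\to1-2/\sqrt3$, where all three horizons meet. For $-1/3<\zeta<1-2/\sqrt3$ the
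event and cosmological horizons coincide. Then (\ref{belt}) holds everywhere and
every point is accelerating, but no exterior remains from which to launch the
particles.

\section{Conclusion}
\label{SecCon}

We have shown that the BSW process near a vacuum Killing horizon is decided by the
sign of the leading term of $g(\xi,\xi)$. Where it is positive, critical particles
can arrive from a finite distance and the CM energy is unbounded. Where it is
negative, all incoming particles obey the bound (\ref{quiet}), including the nearly
critical ones. The proof needs no symmetry of the spacetime other than $\xi$.

For the Kerr-(anti-) de Sitter black holes the criterion reduces to the convexity of
$1/U$ as a function of $r^2$. All the extremal ones are accelerators, in every
dimension $D\ge4$ and for all spins. None of the non-extremal ones is an accelerator
for particles that are launched and collide in the exterior. In odd dimensions the
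whole extremal horizon accelerates, while in even dimensions an ordinary extremal
event horizon has quiet polar caps.

The points with $F=0$ have been settled here only for the four-dimensional black
holes. We have also not considered backreaction, or the energy that the products of
the collision can carry away.

\end{document}
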